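\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\CF}{\mathcal F}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\dif}{\,\mathrm d}

\title[The second largest volume of K-semistable Fano manifolds]{On the second largest volume of K-semistable Fano manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

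\begin{document}

\begin{abstract}
We give a short proof of a theorem of Li and Miao: apart from $\IP^n$, every K-semistable Fano $n$-fold has anticanonical volume at most $2n^n$, and only the smooth quadric and $\IP^1\times\IP^{n-1}$ reach this value. Like the original proof, ours counts sections along minimal rational curves. It needs no computer calculation, no varieties of minimal rational tangents, and no classification other than the standard characterizations of projective spaces and quadrics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

K-stability is the algebraic condition that governs the existence of K\"ahler--Einstein metrics on Fano manifolds, and it can be tested one divisorial valuation at a time (\cite{Fuj19,Li17}). Among its most concrete consequences are upper bounds for the volume $(-K_X)^n$. After the toric case was treated in \cite{BB17}, Fujita \cite{Fuj18} showed that the largest volume of a K-semistable Fano $n$-fold is $(n+1)^n$ and that it belongs to $\IP^n$ alone. Liu \cite{Liu18} extended this to singular varieties. The next value was determined by Li and Miao.

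\begin{thm}[{\cite[Theorem 1.1]{LM25}}]\label{thm-main}
Let $X\not\cong\IP^n$ be a K-semistable Fano manifold of dimension $n$. Then $(-K_X)^n\le 2n^n$, with equality exactly when $X$ is the smooth quadric $Q^n$ or the product $\IP^1\times\IP^{n-1}$. The same conclusion holds for every compact K\"ahler--Einstein manifold $X\not\cong\IP^n$ of positive Ricci curvature.
\end{thm}

Li, Miao and Zhang \cite{LMZ26} later followed the same route to extend the theorem to K\"ahler metrics with a positive lower Ricci bound. The purpose of this paper is to simplify the proof of Theorem \ref{thm-main}.

We keep the plan of \cite{LM25}, which divides the problem according to the least anticanonical degree $l_X\in\{2,\dots,n+1\}$ of a free rational curve. The value $l_X=n+1$ characterizes $\IP^n$ by \cite{CMS02}. In each of the three remaining cases, we replace the longest part of the argument.

Suppose that $3\le l_X\le n-1$. We use the weighted blowup and the count of sections introduced in \cite{LM25}. There the volume is then bounded through the root of a polynomial equation. That root is controlled by Cardano's formula, by estimates in three asymptotic regimes, and by a machine check of the remaining pairs $(n,l_X)$. We bound the volume by one explicit integral instead, and compare it directly with a beta integral equal to $2n^n$. The comparison is done by hand in Appendix \ref{app}.

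Suppose that $l_X=n$. For Picard number at least two, \cite{LM25} relies on the classification of Casagrande and Druel \cite{CD15}. For Picard number one, it relies on theorems of Kebekus \cite{Keb02} and Hwang--Mok \cite{HM04} on the tangent map. We need none of these. The minimal rational curves through a point sweep out a divisor $Y$, and we filter the anticanonical ring by the order of vanishing along $Y$. Each graded piece embeds in a space of jets of $Y$ at that point. Together with a multiplicity inequality from \cite[Appendix A]{LM25}, which we reprove, this gives the bound for all Picard numbers at once.

Suppose that $l_X=2$. In \cite{LM25}, singular and smooth curves require different volume estimates, and the equality case uses the ampleness criterion of \cite{dFKL07} and a contraction argument modelled on \cite{LZ18}. We deduce this case from the following statement, which also finishes the equality case for $l_X=n$.

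\begin{thm}\label{thm-trivial}
Let $X$ be a K-semistable Fano manifold of dimension $n=m+r$, where $m,r\ge1$. Suppose that there is a generically injective immersion $\iota\colon\IP^m\to X$ with trivial normal bundle. Then
\begin{equation}\label{eq-prod}
(-K_X)^n\le\binom nr(m+1)^m(r+1)^r=(-K_{\IP^m\times\IP^r})^n,
\end{equation}
and equality forces $X\cong\IP^m\times\IP^r$.
\end{thm}

For embeddings this is contained in \cite[Theorem 1.4]{LM25}, and our proof of the inequality is the one given there. The treatment of equality is different. A single dimension count shows both that $\iota$ is an embedding and that the relevant divisor on the blowup is nef. Kodaira vanishing then degenerates $X$ to $\IP^m\times\IP^r$, which is rigid.

Section \ref{sec-pre} states the results that we quote, namely Theorems \ref{thm-val} and \ref{thm-curves}, and proves two short lemmas. Beyond these we use only textbook facts. In particular, no result of \cite{LM25} or \cite{LMZ26} is assumed. Theorem \ref{thm-trivial} is proved in Section \ref{sec-trivial}, and Theorem \ref{thm-main} in Section \ref{sec-main}.

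\section{Preliminaries}\label{sec-pre}

Throughout, $X$ is a complex Fano manifold of dimension $n\ge2$. We put
\[
L=-K_X,\qquad V=L^n,\qquad R_k=H^0(X,kL),
\]
and we write $x_+=\max\{x,0\}$.

\subsection{K-stability}
Let $E$ be a prime divisor over $X$, with log discrepancy $A(E)$. Set
\[
\CF^jR_k=\{s\in R_k:\ord_E(s)\ge j\},\qquad \gr^jR_k=\CF^jR_k/\CF^{j+1}R_k .
\]
For $t\ge0$ define
\[
\theta_E(t)=V-\vol(L-tE)=\lim_{k\to\infty}\frac{n!}{k^n}\sum_{0\le j<tk}\dim\gr^jR_k ,
\]
where $L-tE$ is understood on a birational model containing $E$. The function $\theta_E$ is continuous and equals $V$ for large $t$ (see \cite[Section 2.2.C]{Laz04}).

\begin{thm}[\cite{Fuj19,Li17}]\label{thm-val}
If $X$ is K-semistable, then every prime divisor $E$ over $X$ satisfies
\[
\int_0^\infty\vol(L-tE)\dif t\le A(E)\,V .
\]
\end{thm}

K-semistability will enter only through the following consequence.

\begin{lem}\label{lem-test}
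Let $X$ be K-semistable and let $T>0$. If $\phi$ is a continuous function with $\theta_E\le\phi$ on $[0,T]$, then
\[
(T-A(E))\,V\le\int_0^T\phi(t)\dif t .
\]
If equality holds, then $\theta_E=\phi$ on $[0,T]$.
\end{lem}

\begin{proof}
We have $\int_0^T\phi\ge\int_0^T\theta_E=TV-\int_0^T\vol(L-tE)\dif t\ge (T-A(E))V$.
\end{proof}

\subsection{Multiplicities along curves}
Differentiating the equation of a divisor along a curve is a classical way to bound multiplicities; compare \cite{EKL95}. We use it in the form below. The case $N=\CO$, $\ell=1$ is the argument of \cite[Appendix A]{LM25}.

\begin{lem}\label{lem-mult}
Let $g\colon\Gamma\to W$ be a nonconstant morphism from a smooth connected projective curve to a projective manifold. Let $N$ be a line bundle on $\Gamma$ such that $g^*T_W\otimes N$ is globally generated. Let $D$ be an effective divisor on $W$, with multiplicity $\ell$ at a general point of $g(\Gamma)$. Then for every $y\in\Gamma$,
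\[
0\le\mult_{g(y)}D-\ell\le\deg g^*\CO(D)+\ell\deg N .
\]
\end{lem}

\begin{proof}
The derivatives of order less than $\ell$ of a local equation of $D$ vanish on $g(\Gamma)$. Hence the derivatives of order $\ell$ define a nonzero section of $g^*(\Sym^\ell\Omega_W\otimes\CO(D))$. It vanishes at $y$ to order at least $\mult_{g(y)}D-\ell\ge0$. Pair it with a general section of the globally generated bundle $\Sym^\ell(g^*T_W\otimes N)$. The result is a nonzero section of $g^*\CO(D)\otimes N^{\ell}$ with at least the same vanishing at $y$.
\end{proof}

\subsection{Minimal rational curves}\label{sub-curves}
A nonconstant morphism $f\colon\IP^1\to X$ is \emph{free} if $f^*T_X$ is globally generated. Its \emph{degree} is $d=\deg f^*L$, and $l_X$ is the least degree of a free rational curve. We call $f$ \emph{minimal} if
\[
f^*T_X\cong\CO(2)\oplus\CO(1)^{\oplus(d-2)}\oplus\CO^{\oplus(n-d+1)} .
\]
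In that case $\mathrm df$ maps $T_{\IP^1}$ isomorphically onto the first summand. So $f$ is an immersion with normal bundle $\CO(1)^{\oplus(d-2)}\oplus\CO^{\oplus(n-d+1)}$, and it is generically injective by the Riemann--Hurwitz formula. Small deformations of $f$ are again minimal, by semicontinuity of $h^1(f^*T_X(-1))$ and $h^0(f^*T_X(-2))$.

\begin{thm}\label{thm-curves}
Let $X$ be a Fano manifold of dimension $n$.
\begin{enumerate}
\item \textup{(\cite{Mor79}; see \cite[II.3 and IV.2]{Kol96})} We have $2\le l_X\le n+1$. Every point of some dense Zariski open subset of $X$ lies on a minimal rational curve of degree $l_X$.
\item \textup{(\cite{CMS02})} If $l_X\ge n+1$, then $X\cong\IP^n$.
\item \textup{(\cite{KO73})} If $-K_X\equiv nH$ for a Cartier divisor $H$, then $X\cong Q^n$.
\end{enumerate}
\end{thm}

The following standard construction lets us treat an immersion as an embedding. Let $\iota\colon Z\to X$ be a holomorphic immersion of a compact complex manifold. The normal exponential map of a Riemannian metric on $X$ is a local diffeomorphism from a neighborhood $M$ of the zero section of the normal bundle to $X$. Pull back the complex structure to $M$. Then $Z\subset M$ is a complex submanifold with the same normal bundle as $\iota$, and $\iota$ extends to a local biholomorphism $M\to X$. We call $M$ a \emph{neighborhood of $\iota$}, and we pull back $L$ and its sections to $M$ without change of notation.

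\section{Projective spaces with trivial normal bundles}\label{sec-trivial}

This section proves Theorem \ref{thm-trivial}, and we keep its hypotheses throughout. Let $Z=\IP^m$ and let $M$ be a neighborhood of $\iota$. By adjunction, $L|_Z=\CO(m+1)$. Let $\hat M$ be the blowup of $M$ along $Z$, with exceptional divisor $E=\IP^m\times\IP^{r-1}$. On $X$, the valuation $\ord_E$ is the multiplicity at the generic point of $\iota(Z)$. It is divisorial, with $A(E)=r$.

Dividing a section by the $j$-th power of the equation of $E$ and restricting to $E$ gives an inclusion
\begin{equation}\label{eq-incl}
\gr^jR_k\subset H_{k,j}:=H^0\bigl(E,\CO((m+1)k,j)\bigr)=H^0\bigl(\IP^m,\CO((m+1)k)\bigr)\otimes\Sym^j\IC^r .
\end{equation}
These inclusions are compatible with multiplication. Summing dimensions, we get
\[
\theta_E(t)\le\phi(t):=\binom nr(m+1)^mt^r .
\]
Lemma \ref{lem-test} with $T=r+1$ gives $V\le\int_0^{r+1}\phi=\phi(r+1)$, which is \eqref{eq-prod}.

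From now on we assume that $V=\phi(r+1)$. Then $\theta_E(r+1)=\phi(r+1)=V$ by Lemma \ref{lem-test}. In other words,
\begin{equation}\label{eq-full}
\vol(L-(r+1)E)=0,\qquad
\sum_{0\le j<(r+1)k}\bigl(\dim H_{k,j}-\dim\gr^jR_k\bigr)=o(k^n).
\end{equation}

\begin{lem}\label{lem-base}
Let $0<t<r+1$ and $\delta>0$. There is no point $\xi\in E$ such that, for all $k$ and all $j\ge tk$, every element of $\gr^jR_k$ vanishes at $\xi$ to order at least $\delta k$.
\end{lem}

\begin{proof}
We may assume that $\delta\le\min\{t,1\}$. For $j\ge tk$, the space $H_{k,j}$ then generates all jets of order less than $\delta k$ at any point of $E$. Since $\dim E=n-1$, a point $\xi$ as in the statement would force $\gr^jR_k$ to have codimension at least $(\delta k)^{n-1}/(n-1)!$ in $H_{k,j}$. Summing over $tk\le j<(r+1)k$ contradicts \eqref{eq-full}.
\end{proof}

The second half of the next lemma plays the role of \cite[Theorem 2.3(2)]{Fuj18}. Its proof uses the familiar principle that a negative curve forces multiplicities to grow linearly (see \cite{ELMNP06}).

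\begin{lem}\label{lem-nef}
The map $\iota$ is an embedding. If $\pi\colon\hat X\to X$ is the blowup along $Z$, then $\pi^*L-tE$ is ample for $0<t<r+1$.
\end{lem}

\begin{proof}
Suppose that $\iota(z)=\iota(z')$ with $z\ne z'$. The branch of $\iota(Z)$ coming from $z'$ lifts to a germ of submanifold $Z'\subset M$ through $z$. Since $\iota$ is generically injective, $Z'\not\subset Z$. The strict transform of $Z'$ in $\hat M$ meets $E$ at some point $\xi$. A nonzero section $s\in\CF^jR_k$ has multiplicity at least $j$ at every point of $\iota(Z)$, hence along $Z'$. So the divisor $\operatorname{div}(s)-jE$ on $\hat M$ has multiplicity at least $j$ along the strict transform of $Z'$, and therefore at $\xi$. Restricting to $E$, we contradict Lemma \ref{lem-base} with $t=\delta=1$. Thus $\iota$ is an embedding.

As $\pi^*L-tE$ is ample for small $t>0$, it remains to show that it is nef for every $0<t<r+1$. Suppose that $(\pi^*L-tE)\cdot\Gamma=-\eta<0$ for an integral curve $\Gamma$. Then $E\cdot\Gamma>0$, so there is a point $\xi\in\Gamma\cap E$. If $j\ge tk$ and $D\in|k\pi^*L-jE|$, then $D\cdot\Gamma\le-\eta k$. Apply Lemma \ref{lem-mult} to the normalization of $\Gamma$ and a fixed, sufficiently ample $N$. It gives
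\[
\mult_\xi D\ge\mult_\Gamma D\ge\eta k/\deg N .
\]
This again contradicts Lemma \ref{lem-base}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm-trivial}]
For $0\le j\le(r+1)k$, the divisor
\[
k\pi^*L-(j+1)E-K_{\hat X}=(k+1)\pi^*L-(j+r)E
\]
is ample by Lemma \ref{lem-nef}. Kodaira vanishing gives $H^1(\hat X,k\pi^*L-(j+1)E)=0$, so \eqref{eq-incl} is an equality for these $j$. For $j>(r+1)k$ we have $\CF^jR_k=0$. Otherwise $\pi^*L-(r+1)E$ would be a positive combination of $\pi^*L$ and an effective divisor, hence big, contrary to \eqref{eq-full}. Therefore
\[
\bigoplus_{k,j}\gr^jR_k=\bigoplus_{k\ge0}\Bigl(H^0\bigl(\IP^m,\CO((m+1)k)\bigr)\otimes\bigoplus_{j=0}^{(r+1)k}\Sym^j\IC^r\Bigr),
\]
and this is the anticanonical ring of $\IP^m\times\IP^r$.

The Rees algebra $\bigoplus_{k\ge0,\,j\in\IZ}\tau^{-j}\CF^jR_k$ is flat over $\IC[\tau]$, and its reduction modulo $\tau$ is the ring above. In particular it is finitely generated. Its Proj is a flat projective family over $\mathbb A^1$, with fiber $\IP^m\times\IP^r$ over $0$ and fiber $X$ over every other point. Since $H^1(\IP^m\times\IP^r,T_{\IP^m\times\IP^r})=0$, the fibers near $0$ are isomorphic to the central one (\cite{FN57}). Hence $X\cong\IP^m\times\IP^r$.
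\end{proof}

\section{Volume estimates along minimal rational curves}\label{sec-main}

\subsection{Curves of degree $3\le d\le n-1$}

\begin{prop}\label{prop-mid}
If $X$ is K-semistable and has a minimal rational curve $f$ of degree $d$ with $3\le d\le n-1$, then $V<2n^n$.
\end{prop}

The valuation in the proof and the bound \eqref{eq-phi} are due to \cite[Sections 4.1 and 4.3]{LM25}. We derive them from two ideal sheaves, which avoids changes of coordinates. The value $T=2n-d+2$ also occurs there, as an auxiliary point.

\begin{proof}
Put $p=d-2$, $r=n-d+1$ and $q=r+1$. Then $p\ge1$, $q\ge3$ and $p+q=n$. Let $M\supset C=\IP^1$ be a neighborhood of $f$, and let $\CI$ be the ideal sheaf of $C$ in $M$. Then $\CI/\CI^2=\CO(-1)^{\oplus p}\oplus\CO^{\oplus r}$. Let $\CJ\subset\CI$ be the preimage of $\CO^{\oplus r}$, and set
\[
\CI_j=\sum_{a+2b=j}\CI^a\CJ^b .
\]
Near any point of $C$ there are coordinates $(x,y_1,\dots,y_p,z_1,\dots,z_r)$ with $\CI=(y,z)$ and $\CJ=(z)+(y)^2$. Give each $y_i$ weight $1$ and each $z_i$ weight $2$. Then $\CI_j$ is generated by the monomials $y^\alpha z^\beta$ of weight at least $j$. So $\CI_j/\CI_{j+1}$ is a vector bundle on $C$, with the monomials of weight $j$ as a local basis.

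The image $\CK_b$ of $\CI^{j-2b}\CJ^b$ in this bundle is spanned by the basis monomials with $|\beta|\le b$. Put $\CK_{-1}=0$. For $a=j-2b$, multiplication induces a map
\[
\Sym^a(\CI/\CJ)\otimes\Sym^b(\CJ/\CI^2)\longrightarrow\CK_b/\CK_{b-1}.
\]
It takes a local basis to a local basis, so it is an isomorphism. Its source is a direct sum of $\binom{a+p-1}{p-1}\binom{b+r-1}{r-1}$ copies of $\CO(-a)$.

Near a smooth point of $f(C)$, the ideals $\CI$ and $\CJ$ are algebraic ideals on $X$. Let $E$ be the exceptional divisor of the blowup of $f(C)$ near that point with the weights above. Then $A(E)=p+2r$. A section has $\ord_E\ge j$ if and only if it lies in $\CI_j$ near that point. It then lies in $\CI_j$ along all of $C$, because the sheaves $\CI_i/\CI_{i+1}$ are locally free on $C$. Hence $\gr^jR_k$ embeds in $H^0(C,\CO(dk)\otimes\CI_j/\CI_{j+1})$, and
\[
\dim\gr^jR_k\le\sum_{a+2b=j}\binom{a+p-1}{p-1}\binom{b+r-1}{r-1}(dk-a+1)_+ .
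\]
Summing over $j<tk$ and letting $k\to\infty$, we obtain
\begin{equation}\label{eq-phi}
\theta_E(t)\le\phi(t):=n!\iint_{a,b\ge0,\ a+2b\le t}(d-a)_+\frac{a^{p-1}}{(p-1)!}\,\frac{b^{r-1}}{(r-1)!}\dif a\dif b .
\end{equation}

Now apply Lemma \ref{lem-test} with $T=A(E)+2=p+2q$. Integrating first in $t$ and then in $b$ gives
\[
V\le\frac12\int_0^T\phi(t)\dif t=\frac{n!}{(p-1)!\,q!}\int_0^d a^{p-1}(d-a)\Bigl(\frac{T-a}2\Bigr)^q\dif a .
\]
After the substitution $u=p-a$, the right-hand side becomes
\begin{equation}\label{eq-B}
B(p,q):=\binom np\int_{-2}^p(2+u)\Bigl(q+\frac u2\Bigr)^q\,p(p-u)^{p-1}\dif u .
\end{equation}
By Lemma \ref{lem-B} in the appendix, $B(p,q)<2n^n$.
\end{proof}

\subsection{Curves of degree $n$}

\begin{prop}\label{prop-n}
If $X$ is K-semistable and $l_X=n\ge3$, then $V\le2n^n$, and equality implies $X\cong Q^n$.
\end{prop}

\begin{proof}
Let $f$ be a minimal rational curve of degree $n$, and let $x=f(0)$. Since $H^1(f^*T_X(-1))=0$, the space of morphisms $g\colon\IP^1\to X$ with $g(0)=x$ is smooth at $f$. Let $S$ be an irreducible Zariski open neighborhood of $f$ in this space, consisting of minimal curves. The tangent space of $S$ at $g$ is $H^0(g^*T_X(-1))$, and $g^*T_X$ has exactly $n-1$ positive summands. So the evaluation map $(\IP^1\setminus\{0\})\times S\to X$ has constant rank $n-1$. The closure of its image is therefore a prime divisor $Y=Y_x$ through $x$. Put
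\[
\mu=\mult_xY,\qquad e=\deg f^*\CO(Y).
\]
The curve given by a general $g\in S$ meets the smooth locus of $Y$. Lemma \ref{lem-mult}, with $N=\CO$ and $\ell=1$, gives
\begin{equation}\label{eq-mu}
1\le\mu\le e+1 .
\end{equation}

We filter $R_k$ by $\ord_Y$. The piece $\gr^jR_k$ embeds in $H^0(Y,(kL-jY)|_Y)$, and $kL-jY$ has degree $h=nk-je$ on each $g\in S$. A section on $Y$ whose germ at $x$ lies in $\mathfrak m_{Y,x}^{h+1}$ thus vanishes on all of these curves, and so is zero. Hence $\gr^jR_k=0$ if $h<0$, and otherwise
\[
\dim\gr^jR_k\le\dim\CO_{Y,x}/\mathfrak m_{Y,x}^{h+1}\le\mu\binom{h+n-1}{n-1},
\]
because $Y$ is a hypersurface of multiplicity $\mu$ at $x$. Summing over $j$, we get
\begin{equation}\label{eq-Y}
\theta_Y(t_2)-\theta_Y(t_1)\le n\mu\int_{t_1}^{t_2}(n-et)_+^{n-1}\dif t\qquad(0\le t_1\le t_2).
\end{equation}

\medskip
\noindent\textbf{Case I: $e\ge1$.} Take $t_1=0$ and $t_2$ large in \eqref{eq-Y}. With \eqref{eq-mu} this gives
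\[
V\le\frac\mu e\,n^n\le\Bigl(1+\frac1e\Bigr)n^n\le2n^n .
\]
Suppose that $V=2n^n$. Then $e=1$, $\mu=2$, and \eqref{eq-Y} is an equality on every interval. So $\vol(L-tY)=2(n-t)^n$ for $0\le t\le n$. As $L-tY$ is ample for small $t$, we have $(L-tY)^n=2(n-t)^n$ as polynomials in $t$. Therefore $L^{n-i}\cdot Y^i=2n^{n-i}$ for all $i$, and $D=L-nY$ satisfies $L^{n-1}\cdot D=L^{n-2}\cdot D^2=0$. The Hodge index theorem gives $D\equiv0$. Thus $X\cong Q^n$ by Theorem \ref{thm-curves}(3).

\medskip
\noindent\textbf{Case II: $e=0$.} Now $\mu=1$, and \eqref{eq-Y} gives $\theta_Y(t)\le n^nt$. Since $A(Y)=1$, Lemma \ref{lem-test} with $T=2$ yields $V\le2n^n$. If equality holds, then $(L-tY)^n=V-n^nt$ for small $t\ge0$, and hence
\begin{equation}\label{eq-Y2}
L^{n-2}\cdot Y^2=0 .
\end{equation}

\medskip
The inequality is now proved. Assume that $V=2n^n$ and $X\not\cong Q^n$. By Theorem \ref{thm-curves}(1), we can construct a divisor $Y_x$ for every $x$ in a dense open set. All of them fall under Case II and satisfy \eqref{eq-Y2}. Countably many divisors cannot cover a dense open set, whereas $\operatorname{Pic}(X)$ is countable. So two distinct divisors among the $Y_x$ are linearly equivalent. They are disjoint by \eqref{eq-Y2}, so they span a pencil that defines a morphism $X\to\IP^1$.

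Let $F$ be a connected component of a smooth fiber. It is a Fano manifold of dimension $n-1$ with trivial normal bundle. A free rational curve on $F$ is free on $X$ and has the same degree there. Hence $l_F\ge n$, and $F\cong\IP^{n-1}$ by Theorem \ref{thm-curves}(2). The equality case of Theorem \ref{thm-trivial} now gives $X\cong\IP^{n-1}\times\IP^1$. This contradicts $l_X\ge3$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm-main}}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Since $X\not\cong\IP^n$, we have $n\ge2$. By Theorem \ref{thm-curves}, there is a minimal rational curve of degree $l_X$, and $2\le l_X\le n$.

If $l_X=2$, this curve has trivial normal bundle. Theorem \ref{thm-trivial} with $m=1$ gives $V\le2n^n$, with equality only for $\IP^1\times\IP^{n-1}$. If $3\le l_X\le n-1$, then $V<2n^n$ by Proposition \ref{prop-mid}. If $l_X=n\ge3$, then Proposition \ref{prop-n} gives $V\le2n^n$, with equality only for $Q^n$.

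Conversely, $Q^n$ and $\IP^1\times\IP^{n-1}$ both have volume $2n^n$. Finally, a compact K\"ahler--Einstein manifold of positive Ricci curvature is Fano and K-semistable (see \cite{Ber16}), which gives the last assertion.
\end{proof}

\subsection{An example}

\begin{ex}
On $Q^n$ with $n\ge3$, the divisor $Y_x$ is the tangent hyperplane section at $x$. Here $(\mu,e)=(2,1)$, so Case I is sharp.

For comparison, blow up $\IP^n$ along a smooth hypersurface of degree $a\le n$ in a hyperplane. These are the manifolds classified in \cite{CD15}. The divisor $Y_x$ is the strict transform of the cone with vertex $x$ over the center of the blowup, and $(\mu,e)=(a,a-1)$. For $a\ge2$, Case I gives $V\le\frac a{a-1}n^n$ without any stability assumption. For $a=1$, we are in Case II and $V=2n^n$. The manifold is then a $\IP^{n-1}$-bundle over $\IP^1$ that is not a product, so Theorem \ref{thm-trivial} shows that it is not K-semistable.
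\end{ex}

\appendix

\section{Estimate of the integral \eqref{eq-B}}\label{app}

\begin{lem}\label{lem-B}
Let $p\ge1$ and $q\ge3$ be integers, and let $n=p+q$. Then $B(p,q)<2n^n$.
\end{lem}

\begin{proof}
Put $w(u)=p(p-u)^{p-1}$. For $c\ge0$ and an integer $i\ge0$, Euler's beta integral reads
\begin{equation}\label{eq-beta}
\int_{-c}^p(c+u)^i\,w(u)\dif u=\frac{i!\,p!}{(p+i)!}\,(p+c)^{p+i}.
\end{equation}

\medskip
\noindent\textbf{Case I: $q\ge4$.} Taking $c=i=q$ gives $n^n=\binom np\int_{-q}^p(q+u)^qw(u)\dif u$. So it suffices to prove that $\int_{-2}^pGw>0$, where
\[
G(u)=(q+u)^q-\Bigl(1+\frac u2\Bigr)\Bigl(q+\frac u2\Bigr)^q .
\]
The function $(1+u/2)(q+u/2)^q(q+u)^{-q}$ equals $1$ at $u=0$. Its logarithmic derivative is
\[
\frac{u\,(u-q(q-3))}{(2+u)(q+u)(2q+u)},
\]
which is positive on $(-2,0)$. Hence $G\ge0$ on $[-2,0]$.

On $[0,p]$ we expand in powers of $u$. Write $(q+u)^q=q^q\sum_{i=0}^qc_iu^i/i!$, where $c_i=\prod_{0\le j<i}(1-j/q)$. Then $c_0=c_1=1$, $c_2\ge\frac34$ and $c_3\ge\frac38$. Put
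\[
m_i=\int_0^p\frac{u^i}{i!}\,w(u)\dif u .
\]
By \eqref{eq-beta}, $m_{i+1}/m_i=p/(p+i+1)<1$. We have
\[
q^{-q}\int_0^pGw=\sum_{i=0}^qc_i\Bigl[\Bigl(1-\frac1{2^i}\Bigr)m_i-\frac{i+1}{2^{i+1}}\,m_{i+1}\Bigr].
\]
The terms with $i=0$ and $i=1$ add up to $-m_2/2$. For $i\ge2$, the bracket is at least $\bigl(1-\frac{i+3}{2^{i+1}}\bigr)m_i>0$. Keeping only the terms with $i\le3$, we find
\[
q^{-q}\int_0^pGw\ge-\frac{m_2}2+\frac34\Bigl(\frac34m_2-\frac38m_3\Bigr)+\frac38\cdot\frac58m_3=\frac{4m_2-3m_3}{64}>0 .
\]

\medskip
\noindent\textbf{Case II: $q=3$.} Let $d=p+2=n-1\ge3$. With $s=2+u$, we have
\[
(2+u)\Bigl(3+\frac u2\Bigr)^3=8s+6s^2+\frac32s^3+\frac18s^4 .
\]
So \eqref{eq-beta} with $c=2$ gives
\begin{align*}
B(p,3)&=d^d\Bigl(\frac43(d+1)+2(d+1)+\frac32d+\frac{d^2}{2(d+2)}\Bigr)\\
&=d^d\Bigl(\frac{16d}3+\frac73+\frac2{d+2}\Bigr).
\end{align*}
The first four terms of the binomial expansion give
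\[
2n^n=2(d+1)^{d+1}\ge d^d\Bigl(\frac{16d}3+3-\frac1{3d}\Bigr).
\]
Since $\frac2{d+2}+\frac1{3d}\le\frac25+\frac19<\frac23$, we conclude that $B(p,3)<2n^n$.
\end{proof}

\end{document}
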